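\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lagrangian configurations and transfer matrices]
{Lagrangian configurations and transfer matrices: a short proof of the Conley--Ovsienko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conley and Ovsienko proved that generic Lagrangian configurations of $2n+2$ lines in a
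$2n$-dimensional symplectic space are parametrized by $n+1$ cross-ratios subject to one relation.
We give a short proof, which uses no Pfaffians and does not depend on the parity of~$n$.
The relation is the vanishing of the trace of a product of $2\times2$ matrices, and
the completeness of the cross-ratios comes from the uniqueness of a rank one factorization.

We also shorten the proof of the correspondence between Lagrangian configurations and symmetric
difference operators, and show that for any number of lines the cross-ratios determine a generic
configuration, up to passage to its opposite in the real case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\ge1$, let $\K$ be $\R$ or $\C$, and equip $\K^{2n}$ with the symplectic form $\omega$ whose
matrix is $\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$.
Write $|i-j|_N$ for the distance from $i-j$ to the nearest multiple of~$N$.
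The following objects were introduced by Conley and Ovsienko~\cite{CO}.

\begin{defn}
Let $N\ge 2n$. A family $(X_i)_{i\in\Z/N\Z}$ of 1-dimensional subspaces of $\K^{2n}$ is an
{\em $(n,N)$-Lagrangian configuration\/} if any $n$ consecutive members span a Lagrangian subspace
and any $2n$ consecutive members span $\K^{2n}$.
It is {\em generic\/} if $\omega(X_i,X_j)\ne0$ whenever $|i-j|_N\ge n$.
Two configurations are {\em equivalent\/} if an element of $\Sp(2n,\K)$ carries one to the other,
and $\cL_{n,N}(\K)$ is the set of equivalence classes of generic configurations.
\end{defn}

The main theorem of \cite{CO}, recalled below as Theorem~\ref{main}, describes $\cL_{n,2n+2}(\K)$
by $n+1$ cross-ratios and one relation. The original proof, the only one we know of, has three parts.
The relation is found by evaluating the Pfaffian of a Gram matrix, with the help of a formula for
tridiagonal determinants and an identity from \cite{CORot}.
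Configurations with equal cross-ratios are matched by explicit rescalings, which depend on the
parity of~$n$ and require an analysis of signs over~$\R$.
Finally, a configuration with prescribed cross-ratios is built in coordinates, again in several cases.

The proof given here keeps the Gram matrix and replaces the rest by two observations.
First, the kernel of the Gram matrix consists of the antiperiodic solutions of a three-term recurrence,
whose monodromy is a scalar multiple of the square of a $2\times2$ matrix. The Cayley--Hamilton identity then gives
both the necessity and the sufficiency of the relation.
Second, if two configurations have the same cross-ratios, then the ratios of their symplectic
products factor as $\lambda_i\mu_j$, and skew-symmetry forces $\mu$ to be proportional to~$\lambda$.

Both observations have antecedents. Transfer matrices are a standard tool for tridiagonal matrices
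with corner entries; see \cite{Mol}. For the discrete Sturm--Liouville equation, the expansion of the trace of the
monodromy $M$ and the equivalence of $\tr M=0$ with $M^2=-\Id$ appear in \cite{CORot}.
It is remarked in \cite[Section~7]{CO} that for $n$ even and $\K=\C$ the relation can also be derived
from the monodromy of an operator of order~$2n$.
Our recurrence has order~$2$, and passing to it is a form of the Gale transform,
which was developed for difference equations in \cite{MOST} and applied to self-dual polygons in~\cite{Cha}.
The factorization is an instance of the principle that cycle products determine a matrix up to
diagonal equivalence~\cite{SS}. No result of these papers is assumed in our proofs.

\subsection{Example: hexagons}

Let $x_0,\ldots,x_5\in\K^4$ span the lines of a generic $(2,6)$-configuration, and set
$x_{i+6}=-x_i$, $a_i=\omega(x_i,x_{i+3})$, and $b_i=\omega(x_{i+1},x_{i+3})$.
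Six vectors spanning $\K^4$ satisfy two independent linear relations $\sum_{j=0}^5 u_jx_j=0$.
Extend $u$ by $u_{j+6}=-u_j$ and pair such a relation with $x_{i+3}$. Only three terms survive:
\[
 b_{i+2}u_{i-1}+a_iu_i+b_iu_{i+1}=0 .
\]
We will see that this recurrence has non-zero antiperiodic solutions exactly when
\[
 \tr\begin{pmatrix}a_2&1\\-b_2b_5&0\end{pmatrix}
 \begin{pmatrix}a_1&1\\-b_1b_4&0\end{pmatrix}
 \begin{pmatrix}a_0&1\\-b_0b_3&0\end{pmatrix}
 =a_0a_1a_2-a_2b_0b_3-a_0b_1b_4-a_1b_2b_5
\]
vanishes. In terms of the cross-ratios $c_i=a_ia_{i+1}/(b_ib_{i+3})$, this says that
$1/c_0+1/c_1+1/c_2=1$.

\subsection{Outline of results}

Section~\ref{Prelim} sets up notation, Section~\ref{Statement} states the main theorem, and
Section~\ref{Proof} proves it.
The last two sections are complements, not needed for that proof.
Section~\ref{Operators} gives a short proof of the other principal result of \cite{CO},
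the description of configurations by symmetric difference operators.
Section~\ref{AllN} extends the completeness of the cross-ratios to all $N>2n$.

\section{Configurations and their Gram matrices}\label{Prelim}

In this section we translate configurations into skew-symmetric matrices, as in \cite[Section~2]{CO}.

\subsection{Representatives and opposites}

{\em Representatives\/} of a configuration are non-zero vectors $x_i\in X_i$, $i\in\Z$, which are
{\em antiperiodic\/}: $x_{i+N}=-x_i$. Their products $\omega_{ij}:=\omega(x_i,x_j)$ satisfy
\begin{equation}\label{sym}
 \omega_{ji}=-\omega_{ij}=\omega_{i,j+N},\qquad\text{and hence}\qquad \omega_{j,i+N}=\omega_{ij}.
\end{equation}
If the configuration is generic, then moreover
\begin{equation}\label{zeros}
 \omega_{ij}=0\quad\Longleftrightarrow\quad |i-j|_N<n .
\end{equation}
Call any array $(\omega_{ij})_{i,j\in\Z}$ of scalars {\em admissible\/} if it satisfies
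\eqref{sym} and~\eqref{zeros}. Such an array is simply the extension, antiperiodic in each index, of
a skew-symmetric matrix $\Omega=(\omega_{ij})_{0\le i,j<N}$ with the zero pattern~\eqref{zeros}.

The matrix $Q=\left(\begin{smallmatrix}\Id&0\\0&-\Id\end{smallmatrix}\right)$ negates $\omega$.
The configurations $(X_i)$ and $(QX_i)$, as well as their equivalence classes, are called {\em opposite.}

\subsection{Gram matrices}

We need the following standard facts.

\begin{lem}\label{Gram}
\begin{enumerate}
\item[(i)]
If $x_0,\ldots,x_{N-1}$ span $\K^{2n}$, then the kernel of their Gram matrix
$\bigl(\omega(x_i,x_j)\bigr)$ is $\{u\in\K^N:\sum u_ix_i=0\}$.
\item[(ii)]
Two spanning families with the same Gram matrix differ by an element of\/ $\Sp(2n,\K)$.
\item[(iii)]
Every skew-symmetric $N\times N$ matrix $\Omega$ of rank $2n$ is the Gram matrix of a spanning family in~$\K^{2n}$.
\end{enumerate}
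\end{lem}

\begin{proof}
For (i), $\sum u_ix_i$ vanishes if and only if it is orthogonal to every $x_j$.
In (ii), the two families satisfy the same linear relations by~(i), so a linear map carries one to the other,
and it preserves $\omega$ because it does so on a spanning set.
For (iii), $\Omega$ induces a symplectic form on the $2n$-dimensional space $\K^N/\ker\Omega$.
Identify this space with $(\K^{2n},\omega)$ and take the images of the standard basis of~$\K^N$.
\end{proof}

\section{The main result}\label{Statement}

In this section and the next, $m:=n+1$ and $N:=2m$. The {\em cross-ratios\/} of an admissible array are
\begin{equation}\label{cr}
 c_i:=\frac{\omega_{i,i+m}\,\omega_{i+1,i+m+1}}{\omega_{i,i+m+1}\,\omega_{i+1,i+m}}.
\end{equation}
They are non-zero by~\eqref{zeros} and $m$-periodic by~\eqref{sym}.
For the array of a generic configuration they do not depend on the representatives, so they are functions
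on $\cL_{n,2n+2}(\K)$.

Call a subset $S$ of $\Z/m\Z$ {\em sparse\/} if there is no $i$ such that both $i$ and $i+1$ lie in~$S$.
The empty set is sparse, and the sparse sets of size $r\ge1$ form the index set
$\mathcal I_n(r)$ of~\cite{CO}.

\begin{thm}[{\cite[Theorem~1]{CO}}]\label{main}
\begin{enumerate}
\item[(i)]
The cross-ratios $c_0,\ldots,c_n$ of a generic $(n,2n+2)$-Lagrangian configuration satisfy
\begin{equation}\label{rel}
 \sum_{S\ \mathrm{sparse}}\ \prod_{i\in S}\Bigl(-\frac1{c_i}\Bigr)=0 .
\end{equation}
\item[(ii)]
Two classes in $\cL_{n,2n+2}(\K)$ with the same cross-ratios are equal if\/ $\K=\C$,
and are equal or opposite if\/ $\K=\R$.
\item[(iii)]
Any non-zero $c_0,\ldots,c_n\in\K$ satisfying~\eqref{rel} are the cross-ratios of a generic
$(n,2n+2)$-Lagrangian configuration over~$\K$.
\end{enumerate}
\end{thm}

\begin{exs}
For $n=1$ and $n=3$, the relation~\eqref{rel} reads
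\[
 1-\frac1{c_0}-\frac1{c_1}=0,\qquad
 1-\frac1{c_0}-\frac1{c_1}-\frac1{c_2}-\frac1{c_3}+\frac1{c_0c_2}+\frac1{c_1c_3}=0 .
\]
\end{exs}

\section{Transfer matrices and the proof of Theorem~\ref{main}}\label{Proof}

Parts (i) and (iii) both follow from a computation of $\ker\Omega$, with which we begin.

\subsection{The kernel of $\Omega$ and the proof of Theorem~\ref{main}(i)}

Given an admissible array, set $a_i:=\omega_{i,i+m}$ and $b_i:=\omega_{i+1,i+m}$.
These scalars are non-zero, and \eqref{sym} gives
\[
 a_{i+m}=a_i,\qquad b_{i+N}=b_i,\qquad \omega_{i,i+m+1}=b_{i+m},\qquad
 c_i=\frac{a_ia_{i+1}}{b_ib_{i+m}} .
\]

\begin{prop}\label{kernel}
Let $\Omega$ be the $N\times N$ matrix of an admissible array.
\begin{enumerate}
\item[(i)]
An element of\/ $\ker\Omega$ with two cyclically consecutive zero coordinates is zero.
\item[(ii)]
The dimension of\/ $\ker\Omega$ is $2$ if~\eqref{rel} holds, and $0$ otherwise.
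\end{enumerate}
\end{prop}

\begin{proof}
Extend $u\in\K^N$ to an antiperiodic sequence. Then $u_j\omega_{jk}$ is $N$-periodic in~$j$, and
$u\in\ker\Omega$ if and only if its sum over a period vanishes for every $k\in\Z$.
For $k=i+m$, only $j\equiv i-1,\,i,\,i+1$ contribute. Thus $\ker\Omega$ is the space of antiperiodic
solutions of
\begin{equation}\label{rec}
 b_{i+m-1}u_{i-1}+a_iu_i+b_iu_{i+1}=0\qquad(i\in\Z).
\end{equation}
Since the $b_i$ are non-zero, a solution is determined by two consecutive values, and these may be
chosen freely. This proves~(i).

For (ii), write \eqref{rec} as
\[
 -b_i\,w_{i+1}=T_i\,w_i,\qquad\text{where}\quad
 w_i:=\begin{pmatrix}u_i\\ b_{i+m-1}u_{i-1}\end{pmatrix},\quad
 T_i:=\begin{pmatrix}a_i&1\\-b_ib_{i+m}&0\end{pmatrix}.
\]
The point of this choice is that $T_i$ has period $m$, whereas \eqref{rec} has period $N=2m$.
Put $M:=T_{m-1}\cdots T_0$. Then $\det M=b_0\cdots b_{N-1}\neq0$, and $N$ steps of the recurrence give
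$(\det M)\,w_N=M^2w_0$. By the Cayley--Hamilton identity,
\[
 (\det M)(w_N+w_0)=(\tr M)\,Mw_0 .
\]
A solution is antiperiodic if and only if $w_N+w_0=0$. Hence all solutions are antiperiodic if $\tr M=0$,
and only the zero solution is if $\tr M\ne0$.

It remains to expand the trace. It is the sum of the products $\prod_i(T_i)_{s_{i+1},s_i}$ over all
maps $s:\Z/m\Z\to\{1,2\}$. Encode $s$ by the set $S=\{i:s_{i+1}=2\}$.
Because $(T_i)_{22}=0$, only sparse sets contribute. The term of a sparse set $S$ is obtained from
$a_0\cdots a_n$ by replacing $a_ia_{i+1}$ with
$(T_i)_{21}(T_{i+1})_{12}=-b_ib_{i+m}$ for each $i\in S$. Therefore
\[
 \tr M=a_0\cdots a_n\sum_{S\ \mathrm{sparse}}\ \prod_{i\in S}\Bigl(-\frac1{c_i}\Bigr).\qedhere
\]
\end{proof}

The $2n+2$ representatives of a configuration are linearly dependent, so their Gram matrix has
a non-zero kernel. Thus Theorem~\ref{main}(i) follows from Proposition~\ref{kernel}(ii).

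\subsection{Proof of Theorem~\ref{main}(ii)}\label{Proofii}

Let $(x_i)$ and $(\tilde x_i)$ represent generic configurations with the same cross-ratios.
On the band $n\le j-i\le N-n$, define non-zero scalars $r_{ij}:=\tilde\omega_{ij}/\omega_{ij}$.
We claim that on this band
\begin{equation}\label{factor}
 r_{ij}=\lambda_i\mu_j
\end{equation}
for some sequences $\lambda$ and $\mu$, which are unique up to $(\lambda,\mu)\mapsto(t\lambda,t^{-1}\mu)$,
$t\in\K^\times$.

Indeed, the equations~\eqref{factor} with $j-i=n$ or $n+1$ prescribe the products of neighboring terms in the chain
\[
 \ldots,\ \mu_n,\ \lambda_0,\ \mu_{n+1},\ \lambda_1,\ \mu_{n+2},\ \ldots,
\]
so they have exactly one solution for each non-zero value of $\lambda_0$.
The remaining equations then hold automatically: for $j=i+n+1$, equality of the cross-ratios gives
\begin{equation}\label{step}
 r_{i,j+1}=\frac{r_{ij}\,r_{i+1,j+1}}{r_{i+1,j}}=\lambda_i\mu_{j+1}.
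\end{equation}

Now the map $(i,j)\mapsto(j-N,i)$ preserves the band, and by~\eqref{sym},
\[
 r_{ij}=r_{j-N,i}=\mu_i\,\lambda_{j-N}.
\]
This is a second factorization of the form~\eqref{factor}. By uniqueness, there is a $t\in\K^\times$ such that
$\mu_i=t\lambda_i$ and $\lambda_{j-N}=t^{-1}\mu_j=\lambda_j$. So $\lambda$ is $N$-periodic, and
\[
 \tilde\omega_{ij}=t\,\lambda_i\lambda_j\,\omega_{ij}
\]
on the band, hence for all $i$ and $j$ by \eqref{sym} and~\eqref{zeros}.
Multiplying $\lambda$ by a constant, we may take $t=1$ if $\K=\C$, and $t=\pm1$ if $\K=\R$.
Then $(\tilde x_i)$ has the same Gram matrix as $(\lambda_ix_i)$ if $t=1$, and as $(\lambda_iQx_i)$ if $t=-1$.
Lemma~\ref{Gram}(ii) completes the proof.

\subsection{Proof of Theorem~\ref{main}(iii)}

The non-zero entries of $\Omega$ above the main diagonal fill three diagonals, which read
\[
 b_{-1},\ldots,b_{m-1};\qquad a_0,\ldots,a_{m-1};\qquad b_m,\ldots,b_{N-2}.
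\]
A full period of each sequence occurs exactly once, so any non-zero values define an admissible array.
Given non-zero $c_0,\ldots,c_n$ satisfying~\eqref{rel}, take
\[
 a_i=b_i=1,\qquad b_{i+m}=1/c_i\qquad(0\le i<m).
\]
This array has cross-ratios $c_i$. By Proposition~\ref{kernel}(ii), $\Omega$ has rank $2n$, so by
Lemma~\ref{Gram}(iii) it is the Gram matrix of vectors $x_0,\ldots,x_{N-1}$ spanning $\K^{2n}$.

A linear relation among $2n$ cyclically consecutive $x_i$ is an element of $\ker\Omega$ which vanishes at
the two remaining indices, so it is trivial by Proposition~\ref{kernel}(i).
Hence any $2n$ consecutive $x_i$ form a basis. By~\eqref{zeros}, any $n$ consecutive $x_i$ span a Lagrangian
subspace, and the configuration $(\K x_i)$ is generic. This proves Theorem~\ref{main}.
\hfill$\Box$

\section{Symmetric difference operators}\label{Operators}

In this section $N\ge2n$ is arbitrary and configurations need not be generic.
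We recall the map from operators to configurations defined in \cite[Section~6]{CO}, and then reprove the theorem
describing its image and fibers.

\subsection{From operators to configurations}

We regard a difference operator of order $2n$ as a $\Z\times\Z$ matrix $A$ with $A_{ij}=0$ for $|i-j|>n$.
It is {\em non-degenerate\/} if $A_{i,i\pm n}\ne0$ for all~$i$. In that case any $2n$ consecutive values are
coordinates on the space $\cK(A)$ of solutions of $AV=0$.
Let $\DE_{n,N}(\K)$ be the set of symmetric non-degenerate operators with $A_{i+N,j+N}=A_{ij}$
all of whose solutions are antiperiodic.

For $A\in\DE_{n,N}(\K)$, let $V^i$ be the solution with $V^i_j=0$ for $|j-i|<n$ and
$V^i_{i+n}=1/A_{i,i+n}$. The Wronskian of two solutions is
\[
 \W(V,V'):=\sum_{k\le i<l}A_{kl}\,(V_kV'_l-V_lV'_k).
\]
It does not depend on $i$, because the sums at $i$ and $i-1$ differ by $V_i(AV')_i-V'_i(AV)_i=0$.
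For $V'=V^i$ only the term $(k,l)=(i,i+n)$ survives, and so
\begin{equation}\label{eval}
 \W(V,V^i)=V_i .
\end{equation}
It follows that $\W$ is symplectic, that $V^{i+N}=-V^i$, that any $2n$ consecutive $V^i$ form a basis,
and that $\W(V^i,V^j)=V^i_j$ vanishes for $|i-j|<n$.
Thus, once $(\cK(A),\W)$ is identified with $(\K^{2n},\omega)$, the $V^i$ represent a Lagrangian configuration.
Denote its class by $P(A)$.

\subsection{From configurations to operators}

In \cite{CO}, the operator attached to a configuration is shown to be symmetric by computing its coefficients
in closed form. We use instead the classical device of splitting a kernel into retarded and advanced Green's functions.

\begin{thm}[{\cite[Theorem~3]{CO}}]\label{ops}
\begin{enumerate}
\item[(i)]
Every class of $(n,N)$-Lagrangian configurations is $P(A)$ for some $A\in\DE_{n,N}(\K)$.
\item[(ii)]
$P(A)=P(\tilde A)$ if and only if $\tilde A=\lambda^{-1}A\lambda^{-1}$ for an invertible
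$N$-periodic diagonal matrix~$\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x=(x_i)$ represent a configuration. The vector $x_i$ is orthogonal to all members of the basis
$x_{i-n+1},\ldots,x_{i+n}$ other than the last, so $\omega_{i,i+n}\ne0$.
Since any $2n$ consecutive $x_j$ form a basis, there is a unique operator $A=A(x)$ of order $2n$ such that
\begin{equation}\label{defA}
 \sum_jA_{ij}x_j=0,\qquad A_{i,i+n}=1/\omega_{i,i+n}\qquad(i\in\Z),
\end{equation}
and it is non-degenerate and $N$-periodic. The sequences $(\omega(y,x_j))_j$ with $y\in\K^{2n}$ form a
$2n$-dimensional space of solutions, so all solutions are antiperiodic.

Let $G$ be the part of the array $(\omega_{ij})$ above the diagonal, so that $(\omega_{ij})=G-G^T$.
By~\eqref{defA}, $AG=AG^T$. Because $G_{ij}=0$ for $j-i<n$, the matrix $AG$ is upper triangular, while $AG^T$
is lower triangular with diagonal entries $A_{i,i+n}\omega_{i,i+n}=1$. Hence $AG=AG^T=\Id$, and
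\[
 A=A(GA^T)=(AG)A^T=A^T,
\]
all sums involved being finite. Thus $A\in\DE_{n,N}(\K)$. The solutions $V^i$ and $(\omega_{ij})_j$ agree
for $i-n<j\le i+n$, so they are equal. Therefore $\W(V^i,V^j)=\omega_{ij}$, and $P(A)$ is the class of $x$ by
Lemma~\ref{Gram}(ii). This proves~(i).

Conversely, for any $A\in\DE_{n,N}(\K)$, \eqref{eval} shows that the vectors $x_i=V^i$ satisfy~\eqref{defA},
so that $A=A(x)$. Hence the fiber of $P$ over a class consists of the operators $A(x)$, where $x$ runs over the representatives of
the configurations in that class. By~\eqref{defA}, $A(x)$ is unchanged by symplectic maps, and
replacing $x_i$ by $\lambda_ix_i$ replaces it by $\lambda^{-1}A(x)\lambda^{-1}$. This proves~(ii).
\end{proof}

\section{The case of arbitrary $N$}\label{AllN}

It is conjectured in \cite[Section~2.3]{CO} that cross-ratios provide coordinates on $\cL_{n,N}(\K)$ for
all~$N$. Their completeness is proved there for $N\le2n+2$, and for $N=2n+3$ over~$\C$.
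The argument of Section~\ref{Proofii} proves it in general.

\begin{thm}\label{general}
Let $N>2n$. Suppose that two classes in $\cL_{n,N}(\K)$ have the same cross-ratios
\[
 \frac{\omega_{ij}\,\omega_{i+1,j+1}}{\omega_{i,j+1}\,\omega_{i+1,j}},\qquad n<j-i<N-n .
\]
Then they are equal if\/ $\K=\C$, and equal or opposite if\/ $\K=\R$.
\end{thm}

\begin{proof}
The first equality in~\eqref{step} now holds whenever $n<j-i<N-n$. By induction on $j-i$, it extends the
factorization~\eqref{factor} from the diagonals $j-i=n$ and $j-i=n+1$ to the whole band $n\le j-i\le N-n$.
The rest of Section~\ref{Proofii} applies unchanged.
\end{proof}

\begin{rem}
Theorem~\ref{general} concerns completeness only. We do not determine the relations among the cross-ratios
for $N>2n+2$; a conjecture for $N=2n+3$ is stated in \cite[Section~7]{CO}.
\end{rem}

\end{document}
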